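\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\CRP}{\mathrm{CRP}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Beta}{\mathrm{Beta}}

\title{Tilted stable subordinators and the classification\\ of Indian buffet rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Indian buffet process, the probability that the next object has a known feature depends only on the sample size and on how often that feature has been seen. We determine all exchangeable families of sets with this property. We assume infinitely many distinct, nontrivial features and a finite mean number of features per object, but no independence between features. Either the family is generated by a randomly scaled subordinator, or a feature seen $m$ times among $n$ objects recurs with probability $(m-\alpha)/(n+\theta)$. For $\alpha>0$, the families with this rule are exactly those built from a stable subordinator and an exchangeable interaction between its jumps, tilted by a power of the partition function. Those with $\alpha=0$ are their limits. The three-parameter Indian buffet process and the two-parameter Chinese restaurant process are two choices of the interaction. Others give determinantal features, fixed row sums, or power laws for both rows and columns of a single matrix. If pairs of features are also predicted from their own counts, only scaled subordinators and families of disjoint sets remain.
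\end{abstract}

\section{Overview and main results}

The Indian buffet process (IBP) \cite{GG} and the Chinese restaurant process (CRP) \cite{P06} both generate random subsets of $\N$, one element at a time. The sets may overlap in the former, and are disjoint in the latter. Their power-law versions \cite{TG,PY} share a rule: element $n+1$ joins a set containing $m$ of the first $n$ elements with probability $(m-\alpha)/(n+\theta)$.

James, Orbanz and Teh \cite{JOT} asked which other random families of sets combine a hierarchical representation with a simple urn scheme, and how such families relate to partitions. They found examples by scaling a subordinator at random. We classify the families in which each set recruits elements according to its own size. Besides scaled subordinators, the classification produces one further class, in which features interact. It contains both the IBP and the CRP, and explains their common rule.

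This section gives definitions and the main theorems. Sections \ref{sec:cond}--\ref{sec:power} contain the intermediate results and examples. Proofs are in the appendix.

\subsection{Background}

We encode a family of sets as a binary matrix $\Z$, with one row for each object $i\in\N$ and one nonzero column for each set, or \textbf{feature}. Row sums are finite. The columns receive i.i.d.\ uniform labels $U_k\in[0,1]$, independent of $\Z$, and row $i$ is identified with the finite set
\[
\Pi_i:=\{U_k:\Z_{ik}=1\}.
\]
By the law of the model we mean that of $(\Pi_i)$, and we call $\Z$ \textbf{exchangeable} if this sequence is. For a sample $\Pi_{1:n}=(\Pi_1,\dots,\Pi_n)$, let $n_u$ be the number of rows containing $u$. The feature $u$ is \textbf{observed} if $n_u>0$, and $K_n$ is the number of observed features.

By de Finetti's theorem, exchangeable rows are i.i.d.\ given a random probability measure $\mu$ on finite sets; compare the feature paintbox of \cite{BPJ}. We write $X$ for a generic set with law $\mu$, and $p_u:=\mu(u\in X)$ for the \textbf{frequency} of $u$. Correlation or independence of features always refers to the events $\{u\in X\}$ under $\mu$.

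In a \textbf{frequency model} the features are independent, so that $\mu$ is determined by the random measure $\sum_u p_u\delta_u$. We call it a \textbf{scaled subordinator model} if, given a random variable $\zeta>0$, the frequencies form a Poisson process with intensity $\zeta\nu$, for a fixed measure $\nu$ on $(0,1)$. This is the construction of \cite[Section 5]{JOT}, and includes the stable and scale-invariant generalized Dickman measures of that paper. The three-parameter IBP \cite{TJ,TG} has constant $\zeta$ and
\begin{equation}\label{eq:beta}
\nu(dp)\propto p^{-1-\alpha}(1-p)^{\theta+\alpha-1}\,dp,\qquad 0\le\alpha<1,\quad\theta>-\alpha.
\end{equation}

\subsection{Desiderata}

The urn schemes of all these models have the following property.
\begin{itemize}
\item[(S)] There is a function $f$ such that, for all $n$ and almost surely for all observed $u$,
\[
\Prob(u\in\Pi_{n+1}\mid\Pi_{1:n})=f(n,n_u).
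\]
\end{itemize}
This is Johnson's sufficientness postulate \cite{Z82}, stated for families of sets. It makes no demand on the new features in a row, or on the dependence between old ones.

For partitions, postulates of this kind lead to the two-parameter CRP \cite{Z97}. For features, Battiston, Favaro, Roy and Teh \cite{BFRT} characterize mixtures of IBPs and of beta-Bernoulli models by a product form of their probabilities. Camerlenghi and Favaro \cite{CF} study sufficientness within the class introduced in \cite{JOT}. Beraha, Camerlenghi and Ghilotti \cite{BCG} show that the law of the new features depends only on $(n,K_n)$ exactly for mixed Poisson and mixed binomial frequency models, and note that these models satisfy (S). All three works assume independent features, directly or through the form of the probabilities. We do not.

We do exclude degenerate families. An exchangeable matrix is \textbf{proper} if $\E|\Pi_1|<\infty$ and, almost surely, it has infinitely many columns, no two columns are equal, and each column has infinitely many ones and at least one zero.

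\subsection{Main results}

Let $\alpha\in(0,1)$, and let $\Delta_1>\Delta_2>\cdots$ be the jumps on $[0,1]$ of a stable subordinator with L\'evy density $\alpha s^{-1-\alpha}$. An \textbf{interaction} is a random function $h$ from finite subsets of $\N$ to $[0,\infty)$, independent of $\Delta$, whose law is invariant under permutations of $\N$. Abbreviate $\Delta^S:=\prod_{k\in S}\Delta_k$ and define
\begin{equation}\label{eq:model}
T:=\sum_S h(S)\Delta^S
\qquad\text{and}\qquad
\mu\{S\}:=\frac{h(S)\Delta^S}{T}.
\end{equation}
Suppose that $0<T<\infty$ almost surely, and let $\theta>-\alpha$ satisfy $\E[T^{-\theta}]<\infty$. Reweight the law of $(\Delta,h)$ in proportion to $T^{-\theta}$, and sample rows independently from $\mu$. We call the result the \textbf{tilted stable model} $\TS(\alpha,\theta,h)$.

\begin{theorem}\label{thm:main}
A proper matrix $\Z$ satisfies {\rm(S)} if and only if at least one of the following holds.
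\begin{enumerate}
\item[\rm(i)] $\Z$ is a scaled subordinator model.
\item[\rm(ii)] $\Z$ is a tilted stable model $\TS(\alpha,\theta,h)$.
\item[\rm(iii)] For some $\theta>0$, there are models $\TS(\alpha_j,\theta,h_j)$ with $\alpha_j\to0$ whose first $n$ rows converge in total variation to those of $\Z$, for every $n$.
\end{enumerate}
In case {\rm(i)},
\begin{equation}\label{eq:ratio}
f(n,m)=\frac{\int p^{m+1}(1-p)^{n-m}\,\nu(dp)}{\int p^{m}(1-p)^{n-m}\,\nu(dp)}.
\end{equation}
In case {\rm(ii)}, and in case {\rm(iii)} with $\alpha=0$,
\begin{equation}\label{eq:linear}
f(n,m)=\frac{m-\alpha}{n+\theta}.
\end{equation}
\end{theorem}

Thus a single correlated pair of features forces the linear rule \eqref{eq:linear}. If $\alpha>0$, that rule in turn forces the existence of a stable subordinator, although the hypotheses mention no Poisson process.

The two classical models are
\begin{align*}
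h(S)&=\ind{|S|=1}, & T&=\textstyle\sum_k\Delta_k &&\text{(two-parameter CRP)},\\
h(S)&=c^{|S|}, & T&=\textstyle\prod_k(1+c\Delta_k) &&\text{(three-parameter IBP)}.
\end{align*}
The partition function $T$ takes the place that the total mass has in the theory of partitions \cite{P03}. The construction extends the polynomial tilting of Pitman and Yor \cite{PY}. Formally, it is also the conjugate prior of Diaconis and Ylvisaker \cite{DY} for an exponential family with infinitely many parameters $\log\Delta_k$. Their characterization by linear posterior means starts from a given exponential family; in Theorem \ref{thm:main}, the exponential family is part of the conclusion.

The classical urn schemes also give joint probabilities in terms of counts. Let $n_{uv}$ be the number of rows in $\Pi_{1:n}$ containing both $u$ and $v$, and consider:
\begin{itemize}
\item[(S2)] There is a function $f_2$ such that, for all $n$ and almost surely for all observed $u\ne v$,
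\[
\Prob(\{u,v\}\subset\Pi_{n+1}\mid\Pi_{1:n})=f_2(n,n_u,n_v,n_{uv}).
\]
\end{itemize}

\begin{theorem}\label{thm:pairs}
Let $\Z$ be proper and satisfy {\rm(S)}. Then {\rm(S2)} holds if and only if $\Z$ is a scaled subordinator model, or its sets are almost surely disjoint. If the sets almost surely form a partition of $\N$, it is a $\CRP(\alpha,\theta)$.
\end{theorem}

In this sense, scaled subordinators are the only distinguished families of overlapping sets. The larger class of Theorem \ref{thm:main} has properties that no frequency model can have. In particular, Section \ref{sec:power} gives an explicit urn scheme with rule \eqref{eq:linear} whose row sums follow a power law within a single matrix.

\begin{remark}
The finite mean is used in the proofs. Models with infinite mean, such as the heavy-tailed mixtures in \cite[Section 5]{JOT}, can satisfy (S), but are not classified here. Nor are models with finitely many features. The interaction $h$ is not unique, and we do not claim a closed form for the joint law of a new row under a general $h$.
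\end{remark}

\section{Conditioning on a single feature}\label{sec:cond}

In this section, $\Z$ is proper and satisfies (S). The set $V:=\{u:p_u>0\}$ is countable, since $\sum_u\mu(u\in X,|X|\le r)\le r$ for all $r$. A label outside $V$ almost surely occurs at most once, so $V$ is the set of all features. Hence $\mu$ is carried by the countable family $\mathcal S:=\{S:\mu\{S\}>0\}$, and $0<p_u<1$ for all $u\in V$.

\subsection{Factorization}

Define the \textbf{residual} of $u$ as
\[
y_u:=\bigl(u,\ \mu(\,\cdot\mid u\notin X),\ \mu(\,\cdot\mid u\in X)\bigr).
\]
For $q\in(0,1)$, let $\mu^{u,q}:=(1-q)\mu(\,\cdot\mid u\notin X)+q\mu(\,\cdot\mid u\in X)$. This measure arises from $\mu$ by multiplying the mass of every set containing $u$ by a constant and normalizing. Note that $y_u$ determines $\mathcal S$. Test functions below are measurable and nonnegative, and $0\cdot\infty=0$.

\begin{proposition}\label{prop:factor}
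There is an infinite measure $\nu$ on $(0,1)$ with $\int p\,\nu(dp)=1$, and a measure $\mathcal N$ of total mass $\E|\Pi_1|$, such that
\begin{equation}\label{eq:factor}
\E\sum_{u\in V}\Phi(p_u,y_u)=\iint\Phi(p,y)\,\nu(dp)\,\mathcal N(dy).
\end{equation}
For $0\le m\le n$ and every $\Phi$, there is a constant $C\in[0,\infty]$ such that, for all $g$,
\begin{equation}\label{eq:factorn}
\E\sum_{u\in V}\ind{n_u=m}\,g(p_u)\,\Phi(y_u,\Pi_{1:n})=C\int g(p)\,p^m(1-p)^{n-m}\,\nu(dp).
\end{equation}
\end{proposition}

In particular, given $\Pi_{1:n}$, the frequency of an observed feature is independent of its residual, with law proportional to $p^{n_u}(1-p)^{n-n_u}\nu(dp)$. Hence \eqref{eq:ratio} holds for this $\nu$. Two consequences are used repeatedly.

\begin{corollary}\label{cor:tools}
{\rm(a)} If $\mu$ has a measurable property almost surely, then almost surely, for all $u\in V$, so does $\mu^{u,q}$ for $\nu$-almost all $q$, and hence for infinitely many $q$.

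{\rm(b)} Let $E\subset V$ be a random set of finite expected size, such that $\ind{v\in E}$ is a function of $(y_v,\Pi_1)$. Then $E\subset\Pi_1$ almost surely.
\end{corollary}

\subsection{Avoiding features}

Part (b) says, informally, that a finite set of unobserved features cannot be singled out by residuals. It follows that no finite set of features is indispensable.

\begin{lemma}\label{lem:avoid}
The following hold almost surely.
\begin{enumerate}
\item[\rm(a)] $\mu(u\in X,\ X\cap D=\emptyset)>0$ for all $u\in V$ and all finite $D\subset V\setminus\{u\}$.
\item[\rm(b)] If $A\subset V$ is selected by independent fair coin tosses, then $\mu(X\cap A=\emptyset)>0$, and $\mu(X\cap A=\{u\})>0$ for all $u\in A$.
\end{enumerate}
\end{lemma}

\subsection{Correlation forces the beta form}

\begin{proposition}\label{prop:dichotomy}
If, with positive probability, some two features are correlated, then $\nu$ is of the form \eqref{eq:beta}, and \eqref{eq:linear} holds. Otherwise, $\Z$ is a scaled subordinator model with L\'evy measure $\nu$.
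\end{proposition}

The first assertion concerns a random $2\times2$ table in which each margin is independent of the associated conditional probabilities. Geiger and Heckerman \cite{GH} study such tables when they have a positive density. Ours need not have one. We use orthogonal polynomials instead, in a way related to Hahn's characterization of the classical families \cite{Hahn}. The last step for the second assertion is a special case of the Palm characterization of mixed Poisson processes \cite{K73}.

\section{The linear rule}\label{sec:linear}

\subsection{Tilting by the partition function}

We first verify the rule, for a more general tilt.

\begin{proposition}\label{prop:forward}
In \eqref{eq:model}, reweight the law of $(\Delta,h)$ in proportion to $g(T)$, where $g>0$ and $\E[g(T)]<\infty$. Let $G_n(t):=\int_t^\infty g(x)x^{-n-1}dx$. In the resulting model, every observed $u$ satisfies
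\[
\Prob(u\in\Pi_{n+1}\mid\Pi_{1:n})=(n_u-\alpha)\,\E\Bigl[\frac{T^nG_n(T)}{g(T)}\Bigm|\Pi_{1:n}\Bigr].
\]
For $g(t)=t^{-\theta}$, this is \eqref{eq:linear}.
\end{proposition}

For $h(S)=\ind{|S|=1}$, this is the rule of a Gibbs partition \cite{GP,P03}.

\subsection{Recovering the subordinator}

The converse requires weights $\Delta_k$ to be extracted from $\mu$. The natural candidates $\mu\{\{u\}\}/\mu\{\emptyset\}$ may be undefined, as they are for partitions. We therefore color the features red and blue by fair coin tosses, and at first define weights only for the red ones, which Lemma \ref{lem:avoid}(b) allows.

A colored $\mu$ is a measure on pairs $(S,S')$ of a red and a blue set. Consider arrays $h=(h(S))$, indexed by finite $S\subset\N$, whose entries are finite discrete measures on the finite subsets of $[0,1]$. For a sequence $w$ of weights, let $m_{w,h}$ assign mass $w^S\,h(S)\{S'\}$ to $(S,S')$. A functional $G$ of measures, with values in $[0,\infty]$, is called \textbf{homogeneous} if $G(cm)=c^{-\theta}G(m)$ for $c>0$.

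\begin{lemma}\label{lem:half}
Let $\Z$ be proper and satisfy \eqref{eq:linear} with $0<\alpha<1$ and $\theta>-\alpha$. There is a measure $H$ on arrays, which is a countable sum of finite permutation-invariant measures, such that
\[
\E[G(\mu)]=\int\E[G(m_{\Delta,h})]\,H(dh)
\]
for every homogeneous $G$ that is invariant under relabeling of the red features.
\end{lemma}

The main difficulty is that undoing the tilt may produce an infinite measure, for which symmetry alone does not identify a Poisson process. An entropy bound shows that this measure splits into finite invariant pieces. Applying the lemma to each color in turn then shows that $\mu$ is self-similar under thinning, and a third application gives the representation.

\begin{proposition}\label{prop:converse}
Under the hypotheses of Lemma \ref{lem:half}, $\Z$ is $\TS(\alpha,\theta,h)$ for some interaction $h$.
\end{proposition}

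\subsection{The case $\alpha=0$}

This case reduces to the previous one by applying Pitman's fragmentation of partitions \cite{P99} to each column.

\begin{proposition}\label{prop:zero}
Let $\Z$ be proper, with $f(n,m)=m/(n+\theta)$. Split each of its sets into the blocks of an independent $\CRP(\alpha,0)$, where $0<\alpha<1$. The result is proper and satisfies \eqref{eq:linear}. As $\alpha\to0$, its first $n$ rows converge in total variation to those of $\Z$.
\end{proposition}

\subsection{Examples}

\emph{The IBP.} If $h(S)=c^{|S|}$, features are independent, with odds $c\Delta_k$. The tilt factorizes over the jumps, and turns the odds into a Poisson process with intensity $\alpha c^\alpha s^{-1-\alpha}(1+s)^{-\theta}ds$. The substitution $p=s/(1+s)$ gives \eqref{eq:beta}.

\emph{Fixed row sums.} If $h(S)=\ind{|S|=r}$, every object has exactly $r$ features. Here $\Delta_r^r\le T\le\prod_k(1+\Delta_k)$. The lower bound has all negative moments, and the upper bound has all positive moments of order less than $\alpha$, so every $\theta>-\alpha$ is allowed. Summing \eqref{eq:linear} shows that row $n+1$ has on average
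\[
\frac{r\theta+\alpha K_n}{n+\theta}
\]
new features, given $\Pi_{1:n}$. For $r=1$ this is the $\CRP(\alpha,\theta)$. For $r=2$ it is an edge-exchangeable multigraph \cite{CD} without loops. The likelihood is that of the restricted IBP \cite{DW}, with a different prior.

\emph{Repulsive features.} Suppose $h(\emptyset)=1$ and $h$ decreases under inclusion. Then $1\le T\le\prod_k(1+\Delta_k)$, and again every $\theta>-\alpha$ is allowed. One example is $h(S)=\prod_{\{k,l\}\subset S}J(\xi_k,\xi_l)$, for i.i.d.\ marks $\xi_k$ and a symmetric function $J$ with values in $[0,1]$, which makes each row an Ising model given $(\Delta,h)$. Another is $h(S)=\det(\langle\xi_k,\xi_l\rangle)_{k,l\in S}$, for i.i.d.\ unit vectors $\xi_k$, which makes it determinantal.

\section{Conditioning on a pair of features}\label{sec:pairs}

Theorem \ref{thm:pairs} rests on a constraint that (S2) imposes on triples.

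\begin{lemma}\label{lem:screen}
Let $\Z$ be proper and satisfy {\rm(S)} and {\rm(S2)}, with $\nu$ of the form \eqref{eq:beta}. Almost surely, for all distinct $u,v,z\in V$ with $\mu(\{u,v\}\subset X)>0$, the feature $z$ is conditionally independent of one of $u,v$ given the other.
\end{lemma}

If any sets overlap, this constraint leaves each feature correlated with at most one other. Corollary \ref{cor:tools}(b) then rules out correlation altogether.

\section{Power laws for rows and columns}\label{sec:power}

By Proposition \ref{prop:factor}, a proper model with rule \eqref{eq:linear} has the same expected number of features of each count as an IBP with the same $\alpha$, $\theta$ and mean row sum. Each observed frequency has posterior law $\Beta(n_u-\alpha,\,n-n_u+\theta+\alpha)$.

Row sums behave differently. Within one matrix drawn from a frequency model, they cannot be heavy-tailed \cite{TG,JOT}. Existing constructions obtain other row sums by introducing row weights \cite{Caron}, by conditioning each row on its sum \cite{DW}, or by allowing repeated entries in a row \cite{CD}. The following scheme has binary entries and retains \eqref{eq:linear}. Choose $0<\beta<\alpha<1$, $\theta>-\beta$ and $\lambda>1$.
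\begin{enumerate}
\item Objects are seated at tables according to a $\CRP(\beta,\theta)$.
\item Each new table receives an independent number $L$ of courses, where $\Prob(L>j)=j^{-\lambda}$ for $j\in\N$.
\item For each course, the objects at the table choose one dish each, according to an independent $\CRP(\alpha,-\beta)$. The dishes are the features.
\end{enumerate}

\begin{proposition}\label{prop:power}
This model is proper and satisfies \eqref{eq:linear}. Almost surely, the $k$th largest frequency is $k^{-1/\alpha+o(1)}$ as $k\to\infty$, and the limiting fraction of rows with more than $j$ features is $j^{-\lambda/\beta+o(1)}$ as $j\to\infty$.
\end{proposition}

\appendix
\section{Proofs}

We use the Mecke formula \cite[Theorem 4.1]{LP}: a Poisson process $\eta$ with intensity $\Lambda$ satisfies $\E\sum_{s\in\eta}\Phi(s,\eta-\delta_s)=\int\E[\Phi(s,\eta)]\Lambda(ds)$. Theorem \ref{thm:pairs} is proved in Section \ref{app:pairs}.

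\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (i), the Mecke formula, applied given $\zeta$, yields \eqref{eq:factor}. This implies \eqref{eq:factorn}, as shown in the next proof, and hence (S) with \eqref{eq:ratio}. In case (ii), the rule is Proposition \ref{prop:forward}. It passes to limits in total variation, which covers (iii). Conversely, assume (S). By Proposition \ref{prop:dichotomy}, either (i) or \eqref{eq:linear} holds. In the latter case, Proposition \ref{prop:converse} gives (ii) if $\alpha>0$, and Propositions \ref{prop:zero} and \ref{prop:converse} give (iii) if $\alpha=0$.
\end{proof}

\subsection{Proofs for Section \ref{sec:cond}}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Define a law for the model together with a distinguished feature $u$ by
$\bar\E[\,\cdot\,]:=\E[\sum_{u\in\Pi_1}\cdot\,]/\E|\Pi_1|$, and write $p:=p_u$. The weighting involves only $\Pi_1$. Hence $\Pi_2,\Pi_3,\dots$ remain i.i.d.\ with law $\mu$ given $(u,\Pi_1,\mu)$. By (S), the count of $u$ is a Markov chain in the filtration $\sigma(u,\Pi_{1:n})$, and $n_u/n\to p$. The conditional law of $p$ given $(u,\Pi_{1:n})$ therefore depends only on $(n,n_u)$.

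For Borel sets $I,A_i,B_j$, let
\[
Y:=\ind{u\in I}\prod_{i=1}^a\mu(A_i\mid u\in X)\prod_{j=1}^b\mu(B_j\mid u\notin X).
\]
Then $p^a(1-p)^bY$ is the conditional probability, given $(u,\mu)$, of an event determined by $(u,\Pi_{1:1+a+b})$ on which the count of $u$ is $1+a$. So the measure $\bar\E[p^a(1-p)^bY;\,p\in\cdot\,]$ is a multiple of a law that depends only on $(a,b)$. Comparison with the case $Y=1$ shows that $\bar\E[Y\mid p]$ is constant. The variables $Y$ are closed under products and generate $\sigma(y_u)$. Hence $p$ and $y_u$ are independent under $\bar\E$.

Let $p\,\nu(dp)$ be the law of $p$, and let $\mathcal N$ be $\E|\Pi_1|$ times the law of $y_u$. Since $\Prob(u\in\Pi_1\mid\mu)=p_u$, we obtain \eqref{eq:factor}. Taking $\Phi=1$ shows that $\nu$ is infinite, because $V$ is infinite and $\mathcal N$ is finite.

Given $\mu$, a fixed pattern of $m$ occurrences of $u$ in $n$ rows has probability $p_u^m(1-p_u)^{n-m}$. Given the pattern, the law of the rows depends only on $y_u$. Thus \eqref{eq:factor} implies \eqref{eq:factorn}.
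\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tools}]
(a) The pair $(p_u,y_u)$ determines $\mu$. By \eqref{eq:factor}, the pairs for which the property fails form a $\nu\otimes\mathcal N$-null set. Its sections are $\nu$-null outside an $\mathcal N$-null set of residuals, which almost surely contains no $y_u$. The support of $\nu$ is infinite, since $\nu$ is infinite and $\int p\,\nu(dp)=1$.

(b) By \eqref{eq:factorn} with $n=1$ and $m=0$, we have $\E|E\setminus\Pi_1|=C\int(1-p)\,\nu(dp)$. The left side is finite and the integral is infinite, so $C=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avoid}]
Write $u\Rightarrow v$ if $u\ne v$ and every member of $\mathcal S$ that contains $u$ also contains $v$. Since columns are distinct, this implies $p_u<p_v$. The relation is determined by $y_u$, and also by $y_v$. Applying \eqref{eq:factorn} with $n=m=1$, once to $u$ and once to $v$, gives
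\[
\E\Bigl[\sum_{u,v\in\Pi_1:\,u\Rightarrow v}\frac{p_u}{|\Pi_1|^2}\Bigr]
=f(1,1)\,\E\Bigl[\sum_{u,v\in\Pi_1:\,u\Rightarrow v}\frac{1}{|\Pi_1|^2}\Bigr]
=\E\Bigl[\sum_{u,v\in\Pi_1:\,u\Rightarrow v}\frac{p_v}{|\Pi_1|^2}\Bigr].
\]
So $\Pi_1$ almost surely contains no such pair. Any such pair in $V$ would lie in $\Pi_1$ with positive conditional probability, so there is none.

A \emph{transversal} of a family of finite sets is a set that meets every member. A family has only finitely many minimal transversals of size at most $t$. This is clear for $t=0$ and for the empty family. Otherwise, fix a member. A minimal transversal contains one of its elements $a$, and what remains is a minimal transversal of the members avoiding $a$. Induction on $t$ proves the claim.

For $r\in\N$, and for $B=\emptyset$ or $B=\{u\}$, let
\[
\mathcal S_{B,r}:=\{S\setminus B: B\subset S\in\mathcal S,\ |S|\le r\}.
\]
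Fix $r$ and $t$, and let $D_B$ be the union of the minimal transversals of $\mathcal S_{B,r}$ of size at most $t$. The set $E:=D_\emptyset\cup\bigcup_{u\in\Pi_1}D_{\{u\}}$ is finite, and is determined by $(\mathcal S,\Pi_1)$. Apply Corollary \ref{cor:tools}(b) to the set that equals $E$ if $|E|\le\ell$ and is empty otherwise. Letting $\ell\to\infty$ gives $E\subset\Pi_1$ almost surely.

Every member of $\mathcal S$ is a possible value of $\Pi_1$. Hence $v\in D_\emptyset$ would imply $p_v=1$, and $v\in D_{\{u\}}$ would imply $u\Rightarrow v$. Both are impossible. Consequently, no nonempty $\mathcal S_{B,r}$ has a finite transversal. Since $\mathcal S_{B,r}$ is nonempty for large $r$, this proves (a).

A family without a finite transversal contains the empty set or, by greedy choice, infinitely many disjoint members. In $\mathcal S_{B,r}$, disjoint members avoid $A$ independently, each with probability at least $2^{-r}$. This proves (b).
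\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
\emph{The correlated case.} Choose a sign such that pairs with covariance of that sign occur with positive probability. Give weight $1/(|\Pi_1||\Pi_2|)$ to each such pair with $u\in\Pi_1\setminus\Pi_2$ and $v\in\Pi_2\setminus\Pi_1$. The expected total weight is finite, and is positive by Lemma \ref{lem:avoid}(a). Normalize it to obtain a law $\tilde\E$ for the model with a distinguished pair.

Put $\xi:=p_u$, $b:=\mu(v\in X\mid u\notin X)$ and $d:=\mu(v\in X\mid u\in X)-b$. Define $\xi^*,b^*,d^*$ by exchanging $u$ and $v$. Then
\begin{equation}\label{eq:table}
\xi^*=b+d\xi,\qquad \xi=b^*+d^*\xi^*,\qquad \xi(1-\xi)\,d=\xi^*(1-\xi^*)\,d^*,
\end{equation}
where both sides of the last identity are the covariance. Its sign is determined by either residual. By \eqref{eq:factorn}, $\xi$ is therefore independent of $(b,d)$, and $\xi^*$ is independent of $(b^*,d^*)$. Both have law $\rho(dp)\propto p(1-p)\nu(dp)$. The variable $d$ has constant sign and is nonzero. By Lemma \ref{lem:avoid}(a), a row can contain $u$ without $v$, and can avoid both, so $|d|<1$.

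On polynomials, define $(Kg)(x):=\tilde\E[g(b+dx)]$ and $(K^*g)(x):=\tilde\E[g(b^*+d^*x)]$, and the forms
\[
\langle\phi,g\rangle:=\int\phi g\,d\rho,\qquad
\mathcal E(\phi,g):=\int x(1-x)\phi'(x)g'(x)\,\rho(dx).
\]
Independence and \eqref{eq:table} show that $K$ and $K^*$ are adjoint for both forms:
\begin{align*}
\langle\phi,Kg\rangle&=\tilde\E[\phi(\xi)g(\xi^*)]=\langle K^*\phi,g\rangle,\\
\mathcal E(\phi,Kg)&=\tilde\E[\xi(1-\xi)\,d\,\phi'(\xi)g'(\xi^*)]=\mathcal E(K^*\phi,g).
\end{align*}
Since $\rho$ has infinite support, it has monic orthogonal polynomials $P_j$ of all degrees. Neither operator raises degrees, so the first identity gives $KP_j=K^*P_j=\lambda_jP_j$ with $\lambda_j=\tilde\E[d^j]$. The second gives $\lambda_j\mathcal E(P_1,P_j)=\lambda_1\mathcal E(P_1,P_j)$. For $j\ge2$ we have $|\lambda_j|<|\lambda_1|$, and so $\mathcal E(P_1,P_j)=0$.

It follows that $\mathcal E(P_1,g)=c\langle P_1,g\rangle$ for all polynomials $g$, with $c>0$. For $g(x)=x^j$, and with $\rho_j$ the $j$th moment of $\rho$, this reads
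\[
(j+c)\rho_{j+1}=(j+c\rho_1)\rho_j.
\]
These are the moments of $\Beta(c\rho_1,c(1-\rho_1))$. Hence $\nu$ has a density as in \eqref{eq:beta}, with $\alpha=1-c\rho_1<1$. The condition $\int p\,\nu(dp)<\infty$ gives $\theta>-\alpha$. Since $\nu$ is infinite, $\alpha\ge0$. Now \eqref{eq:ratio} becomes \eqref{eq:linear}.

\emph{The uncorrelated case.} Suppose that, almost surely, any $k\ge2$ features are independent. Let $|D|=k$ and $u\notin D$. By Corollary \ref{cor:tools}(a),
\[
\mu^{u,q}(D\subset X)=\prod_{v\in D}\mu^{u,q}(v\in X)=\prod_{v\in D}p_v
\]
for infinitely many $q$; the second equality holds because $u$ and $v$ are uncorrelated. The left side is affine in $q$, so $\{D\subset X\}$ is independent of $\{u\in X\}$. By induction, all features are independent.

Let $\eta:=\sum_u\delta_{p_u}$ and $I_\varepsilon:=(\varepsilon,1)$. Now $\eta-\delta_{p_u}$ is a function of $y_u$. Condition on $\eta(I_\varepsilon)=j$ and list the $j$ points in random order. By \eqref{eq:factor}, the first has law $\nu(\,\cdot\mid I_\varepsilon)$ and is independent of the others. By symmetry, they are i.i.d. If $g$ vanishes near zero and $c_g:=\int(1-e^{-g})d\nu$, then for small $\varepsilon$,
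\[
\E\bigl[e^{-\eta(g)}\bigr]=\E\bigl[(1-c_g/\nu(I_\varepsilon))^{\eta(I_\varepsilon)}\bigr].
\]
The variables $\eta(I_\varepsilon)/\nu(I_\varepsilon)$ have mean $\E|\Pi_1|$, so they converge in law to some $\zeta$ along a sequence $\varepsilon\to0$. Since $\nu(I_\varepsilon)\to\infty$, we obtain $\E[e^{-\eta(g)}]=\E[e^{-\zeta c_g}]$. Thus $\eta$ is mixed Poisson, and $\zeta>0$ because $V$ is nonempty.
\end{proof}

\subsection{Proofs for Section \ref{sec:linear}}

\begin{proof}[Proof of Proposition \ref{prop:forward}]
Work under the untilted law, fix $1\le m\le n$, and consider
\[
\E\Bigl[g(T)\sum_u\ind{n_u=m}\,\Phi(u,\Pi_{1:n})\,\psi(p_u,T)\Bigr].
\]
In the term belonging to the $k$th jump, move index $k$ to the front. This does not change the law of $h$ and the labels given $\Delta$. The Mecke formula then replaces the sum by an integral over the weight $s$ of a distinguished feature, with everything else independent of $s$. We have $T=a+sb$, where $sb$ is the mass of the sets containing that feature. Any outcome of $n$ rows in which it occurs $m$ times has probability proportional to $s^mT^{-n}$. The expectation therefore equals
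\[
\E\Bigl[C\int_0^\infty s^{m-\alpha-1}\,\frac{g(a+sb)}{(a+sb)^{n}}\,\psi\Bigl(\frac{sb}{a+sb},a+sb\Bigr)ds\Bigr],
\]
where the random variable $C\ge0$ depends neither on $s$ nor on $\psi$, and vanishes if $b=0$. For $b>0$, Tonelli's theorem gives
\[
\int_0^\infty s^{m-\alpha}\,\frac{b\,g(a+sb)}{(a+sb)^{n+1}}\,ds=(m-\alpha)\int_0^\infty s^{m-\alpha-1}G_n(a+sb)\,ds.
\]
So $\psi(p,t)=p$ and $\psi(p,t)=(m-\alpha)t^nG_n(t)/g(t)$ yield the same value for every $\Phi$. This is the claim.
\end{proof}

For the next two proofs, let $\kappa_c(ds):=\alpha c^\alpha s^{-1-\alpha}\ind{s>c}\,ds$, a probability measure. Write $\Ent_\kappa(\phi):=\kappa(\phi\log\phi)-\kappa(\phi)\log\kappa(\phi)$. Entropy is homogeneous of degree one in $\phi$. It is also subadditive: under a product measure, the entropy is at most the sum of the expected entropies in the single coordinates \cite[Chapter 4]{BLM}.

\begin{lemma}\label{lem:entropy}
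Let $\psi(s):=(1+s)^{-\theta}$, where $0<\alpha<1$ and $\theta>-\alpha$. There is a constant $C=C(\alpha,\theta)$ such that $\Ent_{\kappa_c}(\psi)\le C\int_{\{s>1\}}\psi\,d\kappa_c$ for all $c>0$.
\end{lemma}

\begin{proof}
We use $\Ent_\kappa(\psi)\le\kappa(\psi\log\psi-\psi+1)$. The integrand is nonnegative. It is $O(s^2)$ at zero and $O(1+s^{-\theta}\log s)$ at infinity, and hence integrable against $s^{-1-\alpha}ds$ on $(0,\infty)$. For $c\le1$, the entropy is therefore at most a constant times $c^\alpha$, while $\int_{\{s>1\}}\psi\,d\kappa_c$ equals a positive constant times $c^\alpha$.

For $c>1$, substitute $s=ct$ and use homogeneity to replace $\psi$ by $((1+ct)/(1+c))^{-\theta}$, with $t\sim\kappa_1$. This function lies within a factor $2^{|\theta|}$ of $t^{-\theta}$. So its entropy is bounded above, and its integral is bounded away from zero, uniformly in $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:half}]
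The values $f(n,n)$ determine the moments of $p\,\nu(dp)$, so $\nu$ is given by \eqref{eq:beta}.

\emph{Step 1: Weights.} Let $A$ be the red set. By Lemma \ref{lem:avoid}(b), we can define
\[
T:=\frac1{\mu(X\cap A=\emptyset)},\qquad w_u:=T\mu(X\cap A=\{u\})>0,\qquad h(S)\{S'\}:=\frac{T\mu\{S\cup S'\}}{w^S},
\]
for red $u$, red $S$ and blue $S'$. Then $T\mu=m_{w,h}$, the measure $h(\emptyset)$ has mass one, and $\sum_uw_u\le T$. For a red $u$, put $a:=1/\mu(X\cap A=\emptyset\mid u\notin X)$ and $b:=1/\mu(X\cap A=\{u\}\mid u\in X)$. Then
\[
T\mu=a\,\mu(\,\cdot\mid u\notin X)+w_ub\,\mu(\,\cdot\mid u\in X),\qquad T=a+w_ub,\qquad p_u=\frac{w_ub}{a+w_ub}.
\]
Hence $a$, $b$ and $r_u:=(u,(w_v)_{v\ne u},h)$ are functions of $y_u$ and the colors. Under the substitution $p=sb/(a+sb)$,
\[
(a+sb)^\theta\,p^{-1-\alpha}(1-p)^{\theta+\alpha-1}dp=a^{\theta+\alpha}b^{-\alpha}\,s^{-1-\alpha}ds.
\]
Let $M:=T^\theta\cdot\Prob$, a $\sigma$-finite measure. By \eqref{eq:factor},
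\begin{equation}\label{eq:mecke}
M\Bigl[\sum_{u\in A}\Phi(w_u,r_u)\Bigr]=\iint\Phi(s,r)\,s^{-1-\alpha}ds\,\mathcal N'(dr)
\end{equation}
for a countable sum $\mathcal N'$ of finite measures. In particular, the weights are almost surely distinct. Rank them as $w_1>w_2>\cdots$, and index $h$ by ranks. From now on we regard $\Prob$ and $M$ as measures on pairs $(w,h)$; the variable $T$ is the total mass of $m_{w,h}$.

\emph{Step 2: Resampling.} Let $\pi_j$ be the kernel that assigns i.i.d.\ weights with law $\kappa_{w_{j+1}}$ to the first $j$ features and ranks them again. We claim that $M\pi_j=M$.

List the first $j$ features in uniformly random order, and record $w$ and $h$ in that order. A feature $u$ is among them if and only if $w_u>\varepsilon(r_u)$, where $\varepsilon(r_u)$ is the $j$th largest of the other weights. In that case $\varepsilon(r_u)=w_{j+1}$, and $u$ is listed first with probability $1/j$. The rest of the record then depends only on $r_u$ and on the random order of the other $j-1$ features. By \eqref{eq:mecke}, the distribution of the record under $M$ is unchanged if its first weight is replaced by a fresh draw from $\kappa_{w_{j+1}}$. By symmetry, the same holds for each of the $j$ weights. Replacing them in turn proves the claim.

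Let $\mathcal G_j$ consist of the events that do not depend on $w_1,\dots,w_j$ and are invariant under permutations of the first $j$ indices of $h$. These $\sigma$-fields decrease to a limit $\mathcal G_\infty$. For every $F$, the function $\pi_jF$ is $\mathcal G_j$-measurable, and $\pi_j(YF)=Y\pi_jF$ for $\mathcal G_j$-measurable $Y$. Since $\Prob=T^{-\theta}\cdot M$, invariance of $M$ gives
\begin{equation}\label{eq:dlr}
\E[F\mid\mathcal G_j]=\pi_j(\phi_jF),\qquad\text{where}\quad\phi_j:=\frac{T^{-\theta}}{\pi_j(T^{-\theta})}.
\end{equation}
As a function of the resampled weights $s_1,\dots,s_j$, the variable $T$ lies between $1$ and a constant times $\prod_k(1+s_k)$. Since $\theta>-\alpha$, the denominator in \eqref{eq:dlr} is positive and finite, and $\phi_j\log\phi_j$ is $\pi_j$-integrable.

\emph{Step 3: An entropy bound.} Fix all resampled weights except $s_k$. Then $T=a+s_kb$ for some $a,b>0$, and $\phi_j$ is proportional to $\psi(s_kb/a)$. Under $\pi_j$, the variable $s_kb/a$ has law $\kappa_c$ with $c=w_{j+1}b/a$. It exceeds one exactly when the frequency of the feature exceeds $1/2$. Subadditivity and Lemma \ref{lem:entropy} give
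\[
\pi_j(\phi_j\log\phi_j)\le C\,\pi_j\bigl(\phi_j\cdot\#\{u\in A:p_u>1/2\}\bigr).
\]
By \eqref{eq:dlr}, the negative part of $\log\phi_j$ has expectation at most $\E[1/\phi_j]=1$. Taking expectations in the last display yields
\[
\E[\log^+\phi_j]\le1+2C\,\E|\Pi_1|\qquad\text{for all }j.
\]
By Fatou's lemma, $\liminf_j\phi_j<\infty$ almost surely. For every $\ell$, \eqref{eq:dlr} gives $\E[T^\theta\wedge\ell\mid\mathcal G_j]\le1/\pi_j(T^{-\theta})=T^\theta\phi_j$. Reverse martingale convergence, followed by $\ell\to\infty$, shows that
\[
W:=\E[T^\theta\mid\mathcal G_\infty]\le T^\theta\liminf_j\phi_j<\infty\qquad\text{almost surely.}
\]
The restrictions of $M$ to the events $\{\ell-1\le W<\ell\}$, $\ell\in\N$, are thus finite and sum to $M$. Each is invariant under every $\pi_j$, since the events belong to $\mathcal G_\infty$.

\emph{Step 4: The Poisson process.} Normalize a nonzero restriction, and put $\Gamma_k:=w_k^{-\alpha}$. By invariance under $\pi_j$, the ratios $(\Gamma_k/\Gamma_{j+1})_{k\le j}$ are uniform order statistics, independent of $((\Gamma_k)_{k>j},h)$. Hence the sequence $R:=(\Gamma_k/\Gamma_{k+1})_k$ has the same law as for a unit-rate Poisson process. It follows that $\gamma:=\lim_kk/\Gamma_k$ exists in $(0,\infty)$, and that $(\gamma\Gamma_k)$ is a unit-rate Poisson process and a function of $R$.

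For every $j$, the variable $\gamma$ is a function of $(\Gamma_k)_{k>j}$. So $R$ is independent of $(\gamma,h)$. Invariance under $\pi_j$ also shows that the law of $(\gamma,h)$ is invariant under finite permutations of the indices, and hence under all permutations. Set
\[
\Delta_k:=\gamma^{-1/\alpha}w_k\qquad\text{and}\qquad\tilde h(S):=\gamma^{|S|/\alpha}h(S).
\]
Then $\Delta$ is the sequence of stable jumps, $\tilde h$ is exchangeable and independent of $\Delta$, and $m_{\Delta,\tilde h}=m_{w,h}$. Let $H$ be the distribution of $\tilde h$ under $M$. For $G$ as in the lemma,
$\E[G(\mu)]=\E[T^\theta G(m_{w,h})]=M[G(m_{\Delta,\tilde h})]$, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Define a random operation $\mathcal R$ on colored measures as follows. Retain each red feature independently with probability $1/2$. Discard all sets that contain a red feature not retained. Multiply the mass of each remaining pair $(S,S')$ by $2^{|S|/\alpha}$. Let $\mathcal B$ be the same operation for blue features.

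Thinning the stable jumps by $1/2$ and multiplying them by $2^{1/\alpha}$ preserves their law. Restricting an exchangeable array to an independent infinite subsequence preserves its law as well. Lemma \ref{lem:half} therefore gives
\begin{equation}\label{eq:selfsimilar}
\E[G(\mathcal R\mu)]=\E[G(\mu)]
\end{equation}
for every $G$ as in that lemma. The same holds with the colors exchanged.

Fix a measurable set $E$ of sequences of rows. For a measure $m$ of total mass $|m|\in(0,\infty)$, let $F(m)$ be $|m|^{-\theta}$ times the probability that i.i.d.\ rows from $m/|m|$, given fresh uniform labels, form a sequence in $E$. Put $F(m):=\infty$ if $|m|\in\{0,\infty\}$. Then $F$ is homogeneous, ignores labels and colors, and satisfies $\E[F(\mu)]=\Prob((\Pi_i)\in E)$.

Apply \eqref{eq:selfsimilar} to the average of $F(\mathcal Bm)$ over the coin tosses in $\mathcal B$. Then apply its blue version to $F$. This gives
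\[
\E[F(\mathcal B\mathcal R\mu)]=\E[F(\mathcal B\mu)]=\E[F(\mu)].
\]
The set of all retained features is itself selected by fair coin tosses. The measure $\mathcal B\mathcal R\mu$ is the restriction of $\mu$ to subsets of this set, with the mass of $S$ multiplied by $2^{|S|/\alpha}$. Apply Lemma \ref{lem:half} once more, now regarding the retained features as red. We obtain
\begin{equation}\label{eq:final}
\Prob((\Pi_i)\in E)=\int\E\bigl[F(S\mapsto h^*(S)\Delta^S)\bigr]H(dh),\qquad h^*(S):=2^{|S|/\alpha}h(S)\{\emptyset\}.
\end{equation}
The left side is finite, so $0<\sum_Sh^*(S)\Delta^S<\infty$ almost everywhere.

It remains to replace $H$ by a probability measure. If $\theta=0$, taking $E$ to be the whole space shows that $H$ is one already. Otherwise, write $H=\sum_ic_iH_i$, with exchangeable probability measures $H_i$ and $c_i>0$. Choose $i$ with probability $q_i>0$, draw $h$ from $H_i$, and multiply $h^*$ by $(q_i/c_i)^{1/\theta}$. By homogeneity, this preserves \eqref{eq:final}. The resulting interaction satisfies $\E[T^{-\theta}]=1$, and \eqref{eq:final} says that $\Z$ is its tilted stable model.
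\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Equivalently, give each feature independent $\PD(\alpha,0)$ weights, and let each row containing that feature choose a block independently according to these weights \cite{P06}. The new rows are exchangeable, and their sums are unchanged. Blocks are infinite and differ from $\N$. They are distinct, since blocks of one feature are disjoint, and choices for different features are conditionally independent and nondegenerate. So the new matrix is proper.

Given the first $n$ rows of both matrices, a block with count $m$ inside the feature $u$ recurs with probability
\[
\frac{n_u}{n+\theta}\cdot\frac{m-\alpha}{n_u}=\frac{m-\alpha}{n+\theta}.
\]
For convergence, let the first block of each feature inherit its label. The first $n$ rows then agree unless one of the $K_n<\infty$ observed features is split within them. By dominated convergence, the probability of that event tends to zero with $\alpha$.
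\end{proof}

\subsection{Proofs for Section \ref{sec:pairs}}\label{app:pairs}

For features $u\ne v$, let $\tau=(\tau_{00},\tau_{10},\tau_{01},\tau_{11})$ be the law under $\mu$ of the pattern $x=(\ind{u\in X},\ind{v\in X})$. The first three entries are positive by Lemma \ref{lem:avoid}(a). For a third feature $z$, put $c_x:=\mu(z\in X\mid x)$ whenever $\tau_x>0$. Let $\bn$ be the vector of pattern counts in $\Pi_{1:n}$, and $e_x$ the unit vectors.

Under (S) and (S2), the counts form a Markov chain in the filtration of the rows once $u$ and $v$ are observed. So the posterior law of $\tau$ is a measure $\rho_\bn$ that depends only on $\bn$. If $Y$ is a product with $k_x$ factors of the form $\mu(B\mid x)$ for each $x$, the argument for Proposition \ref{prop:factor} gives
\[
\E[g(\tau)\tau^kY\mid\Pi_{1:n}]=\rho_{\bn+k}(g)\,\E[\tau^kY\mid\Pi_{1:n}],
\]
whenever $\rho_\bn(\tau^k)>0$. This has two consequences. First,
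\begin{equation}\label{eq:bayes}
\rho_{\bn+k}(d\tau)\propto\tau^k\rho_\bn(d\tau).
\end{equation}
Second, given $\Pi_{1:n}$ with $u,v,z$ observed, $\tau$ is independent of $(c_{00},c_{10},c_{01})$. If $n_{uv}\ge1$, it is independent of all four $c_x$ jointly.

\begin{proof}[Proof of Lemma \ref{lem:screen}]
Condition on two rows with $u,v\in\Pi_1\setminus\Pi_2$ and $z\in\Pi_2$, so that $\bn=e_{11}+e_{00}$. By Lemma \ref{lem:avoid}(a), every triple with $\tau_{11}>0$ produces such rows with positive probability. Expectations in this proof are conditional on these rows.

If $p\sim\Beta(a,b)$, integration by parts gives
\begin{equation}\label{eq:stein}
\E[p(1-p)F'(p)]=\E[((a+b)p-a)F(p)]
\end{equation}
for smooth $F$ such that $F$ and $p(1-p)F'$ are bounded. By \eqref{eq:factorn}, this applies to the frequency of each observed feature with its residual held fixed, and $a+b=\theta+2$.

Define derivations $L_x$ on polynomials in $\tau$ by $L_x\tau_{x'}:=\tau_{x'}(\ind{x=x'}-\tau_x)$. On such polynomials, $p(1-p)\partial_p$ acts as $L_{10}+L_{11}$ if $p=p_u$, as $L_{01}+L_{11}$ if $p=p_v$, and as $\sum_xc_xL_x$ if $p=p_z$. In the last case, it also maps $c_x$ to $c_x(1-c_x)$. Put
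\[
\ell_x(P):=\E[L_xP(\tau)-(\theta+2)\tau_xP(\tau)].
\]
Let $P$ be a polynomial with $\E[P(\tau)]=0$. Applying \eqref{eq:stein} to $u$ and to $v$ gives $\ell_{10}(P)=\ell_{01}(P)=-\ell_{11}(P)$. Since $\sum_xL_x=0$, also $\ell_{00}(P)=\ell_{11}(P)$.

Now apply \eqref{eq:stein} to $z$, with $F=P(\tau)\iota$ and $\iota:=c_{00}-c_{10}-c_{01}+c_{11}$. Use $p_z=\sum_x\tau_xc_x$, the independence of $\tau$ and $c$, and $\E[P(\tau)]=0$. The result is
\begin{equation}\label{eq:iota}
0=\sum_x\E[c_x\iota]\,\ell_x(P)=\E[\iota^2]\,\ell_{11}(P).
\end{equation}

Suppose that $\ell_{11}$, and hence each $\ell_x$, vanishes on all centered polynomials. Then $\ell_x(P)=-a_x\E[P(\tau)]$ for all $P$, where $a_x:=(\theta+2)\E[\tau_x]>0$. For monomials, this reads
\[
(|k|+\theta+2)\,\E[\tau^{k+e_x}]=(k_x+a_x)\,\E[\tau^k].
\]
So $\rho_\bn$ is Dirichlet with parameters $(a_x)$. By \eqref{eq:linear}, $a_{10}+a_{11}=1-\alpha$. Thus $a_{11}<1$, and $\tau_{10}\tau_{01}/\tau_{11}$ is not $\rho_\bn$-integrable. On the other hand, the counts $\bn':=e_{10}+e_{01}$ occur with positive probability, and \eqref{eq:bayes} gives
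\[
\tau_{10}\tau_{01}\,\rho_\bn(d\tau)\ \propto\ \rho_{\bn+\bn'}(d\tau)\ \propto\ \tau_{11}\tau_{00}\,\rho_{\bn'}(d\tau).
\]
This makes $\tau_{10}\tau_{01}/\tau_{11}$ integrable, a contradiction. By \eqref{eq:iota}, we conclude that $\iota=0$ almost surely, for all triples with $\tau_{11}>0$.

Passing from $\mu$ to $\mu^{z,q}$ replaces $c_x$ by $tc_x/(1-c_x+tc_x)$, where $t>0$ is a strictly increasing function of $q$. By Corollary \ref{cor:tools}(a), the identity $\iota=0$ persists for infinitely many $t$. The rational functions $t\mapsto tc/(1-c+tc)$, for $c\in(0,1]$, are linearly independent: one is constant, and the others have distinct poles. Hence $\{c_{00},c_{11}\}=\{c_{10},c_{01}\}$ as multisets. This means that $c_x$ depends on only one coordinate of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Disjoint sets satisfy (S2) with $f_2=0$. For a scaled subordinator model, two applications of the Mecke formula give $f_2=f(n,n_u)f(n,n_v)$. Disjoint features are correlated, so a partition satisfying (S) has the rule \eqref{eq:linear}, which defines the $\CRP(\alpha,\theta)$.

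Conversely, assume (S2), and suppose that two sets overlap with positive probability. By Proposition \ref{prop:dichotomy}, we may assume \eqref{eq:beta}, and it suffices to show that no pair is correlated.

Lemma \ref{lem:screen} gives
\begin{equation}\label{eq:flat}
c_{00}\in\{c_{10},c_{01}\}
\end{equation}
whenever $\tau_{11}>0$. An overlapping pair has four positive cells, and so produces any vector of counts with positive probability. Hence $\rho_\bn(\tau_{11}>0)>0$ for all $\bn$. Given any sample in which $u,v,z$ are observed, the event \eqref{eq:flat} is independent of $\tau$. It therefore holds almost surely for all triples.

Within a triple, call a pair \emph{flat} if its features are independent given that the third is absent. By \eqref{eq:flat}, each of the three features belongs to a flat pair. So two pairs are flat, say $\{u,v\}$ and $\{u,z\}$. By flatness and Lemma \ref{lem:avoid}(a), $u$ and $v$ overlap, and Lemma \ref{lem:screen} leaves two cases.
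\begin{itemize}
\item The features $z$ and $v$ are independent given $u$. Conditioning on the absence of $z$ then multiplies the table of $(u,v)$ by a positive function of its first coordinate, which preserves the odds ratio. Flatness shows that $u$ and $v$ are independent. By symmetry, so are $u$ and $z$.
\item The features $z$ and $u$ are independent given $v$. The conditional probability of $u$ given the other two is then unchanged if $z$ is made absent. By flatness of $\{u,v\}$, it is constant.
\end{itemize}
In both cases, the triple contains at most one correlated pair. Thus each feature is correlated with at most one other.

Let $E$ be the set of features $v$ correlated with some member of $\Pi_1\setminus\{v\}$. Then $|E|\le|\Pi_1|$, and membership of $v$ is determined by $(y_v,\Pi_1)$. Corollary \ref{cor:tools}(b) gives $E\subset\Pi_1$. But for any pair, $\Pi_1$ contains one feature and not the other with positive probability. Hence no pair is correlated.
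\end{proof}

\subsection{Proofs for Section \ref{sec:power}}

We use two facts from \cite{PY,P06}. The ranked frequencies of a $\CRP(\alpha,\theta)$ have law $\PD(\alpha,\theta)$. For $0<\alpha<1$, this law is equivalent to that of the normalized ranked jumps of an $\alpha$-stable subordinator. In particular, the $k$th frequency is asymptotic to a positive random multiple of $k^{-1/\alpha}$.

\begin{proof}[Proof of Proposition \ref{prop:power}]
The mean row sum is $\E[L]<\infty$. Exchangeability and the other conditions for properness follow as in Proposition \ref{prop:zero}. A dish with count $m$, at a table with $n'$ objects, recurs with probability
\[
\frac{n'-\beta}{n+\theta}\cdot\frac{m-\alpha}{n'-\beta}=\frac{m-\alpha}{n+\theta}.
\]
By \eqref{eq:factor}, $\E\sum_up_u^t<\infty$ for all $t>\alpha$, so the $k$th largest frequency is almost surely $O(k^{-1/t})$. The dishes of a single course give a lower bound of order $k^{-1/\alpha}$.

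Let $Q_i$ be the frequency of table $i$, and $L_i$ its number of courses. The limiting fraction of rows with more than $j$ features is $\sum_iQ_i\ind{L_i>j}$. For an almost sure statement, we may take the $Q_i$ to be the normalized jumps of a $\beta$-stable subordinator $\sigma$ on $[0,1]$. If $t_i$ is the time of the $i$th jump, we may also take $L_i=\lceil t_i^{-1/\lambda}\rceil$. The fraction is then $\sigma(j^{-\lambda})/\sigma(1)$.

Finally, $\sigma(2^{-k})$ has the law of $2^{-k/\beta}\sigma(1)$, and $\E|\log\sigma(1)|<\infty$. The Borel--Cantelli lemma and monotonicity give $\sigma(t)=t^{1/\beta+o(1)}$ almost surely as $t\to0$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFRT} M. Battiston, S. Favaro, D. M. Roy and Y. W. Teh. A characterization of product-form exchangeable feature probability functions. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{BCG} M. Beraha, F. Camerlenghi and L. Ghilotti. Extended feature allocation models. arXiv:2502.10257.

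\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BPJ} T. Broderick, J. Pitman and M. I. Jordan. Feature allocations, probability functions, and paintboxes. \emph{Bayesian Anal.} 8, 2013.

\bibitem{CF} F. Camerlenghi and S. Favaro. On Johnson's ``sufficientness'' postulates for features-sampling models. arXiv:2111.02456.

\bibitem{Caron} F. Caron. Bayesian nonparametric models for bipartite graphs. \emph{Adv. Neural Inf. Process. Syst.} 25, 2012.

\bibitem{CD} H. Crane and W. Dempsey. Edge exchangeable models for interaction networks. \emph{J. Amer. Statist. Assoc.} 113, 2018.

\bibitem{DY} P. Diaconis and D. Ylvisaker. Conjugate priors for exponential families. \emph{Ann. Statist.} 7, 1979.

\bibitem{DW} F. Doshi-Velez and S. A. Williamson. Restricted Indian buffet processes. arXiv:1508.06303.

\bibitem{GH} D. Geiger and D. Heckerman. A characterization of the Dirichlet distribution through global and local parameter independence. \emph{Ann. Statist.} 25, 1997.

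\bibitem{GP} A. Gnedin and J. Pitman. Exchangeable Gibbs partitions and Stirling triangles. \emph{J. Math. Sci.} 138, 2006.

\bibitem{GG} T. L. Griffiths and Z. Ghahramani. The Indian buffet process: an introduction and review. \emph{J. Mach. Learn. Res.} 12, 2011.

\bibitem{Hahn} W. Hahn. \"Uber die Jacobischen Polynome und zwei verwandte Polynomklassen. \emph{Math. Z.} 39, 1935.

\bibitem{JOT} L. F. James, P. Orbanz and Y. W. Teh. Scaled subordinators and generalizations of the Indian buffet process. arXiv:1510.07309.

\bibitem{K73} O. Kallenberg. Characterization and convergence of random measures and point processes. \emph{Z. Wahrsch. Verw. Gebiete} 27, 1973.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{P99} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27, 1999.

\bibitem{P03} J. Pitman. Poisson--Kingman partitions. \emph{IMS Lecture Notes Monogr. Ser.} 40, 2003.

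\bibitem{P06} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25, 1997.

\bibitem{TG} Y. W. Teh and D. G\"or\"ur. Indian buffet processes with power-law behavior. \emph{Adv. Neural Inf. Process. Syst.} 22, 2009.

\bibitem{TJ} R. Thibaux and M. I. Jordan. Hierarchical beta processes and the Indian buffet process. \emph{Proc. AISTATS}, 2007.

\bibitem{Z82} S. L. Zabell. W. E. Johnson's ``sufficientness'' postulate. \emph{Ann. Statist.} 10, 1982.

\bibitem{Z97} S. L. Zabell. The continuum of inductive methods revisited. In \emph{The Cosmos of Science}, University of Pittsburgh Press, 1997.

\end{thebibliography}
\end{document}
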